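\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\title{Synergistic Learning with a Known Link:\\ A Short Proof of the Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why do the minimax rates for domain adaptation with a known link have so many
regimes? \citet{xiang2026} stated these rates for a target regression function
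that is the integral or the derivative of the source regression function, under
bounded and Beta$(a,1)$ source designs. We give a short, self-contained proof of
all of them, including the logarithmic boundary cases. The upper bounds use
one-sided kernel averages and one integration by parts. The lower bounds use
Assouad's method. The regimes are then read off from two elementary integrals.
The same proof covers the identity link and derivatives of any order, and the
estimators do not use the target density.
\end{abstract}

\section{Introduction}
\label{sec:intro}

What does it take to prove that two linked samples can beat either one alone?
Suppose $n$ source observations measure a function $f$, and $m$ target
observations measure its integral or its derivative $g$. \citet{xiang2026}
determine the order of the minimax risk for estimating $g$. In certain
sample-size windows it is smaller in order than both single-sample risks, which
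is called the \emph{Synergistic Learning Phenomenon} (SLP). Their Results~II--III
concern the integral link and Result~IV the derivative link. Result~I concerns
the identity link and goes back to \citet{zhou2025}.

The statements split into many cases according to the link, the shape parameter
$a$ of the source design, and the sample sizes. The preprint omits the proofs,
and we know of no other proof of Results~II--IV. Its numerical appendices outline
estimators for Result~III built from multiresolution expansions, with separate
cumulative modes, cutoffs, and coefficientwise weighting and shrinkage.

We show that $g$ can instead be estimated one point at a time, with no basis
expansion and no random design matrix. There are two theorems.
\begin{itemize}[leftmargin=1.5em,itemsep=3pt]
\item \textbf{Integral link (Results~II--III).}
The value $g(x)$ equals a local average of $g$ minus a local integral of $f$.
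This identity has no remainder, so only two variances need to be balanced. One
formula (Theorem~\ref{thm:int}) covers bounded designs and every $a>1$. It
contains Theorems~1 and 3--5 and Propositions~7--8 of \citet{xiang2026}.
\item \textbf{Derivative and identity links (Results~IV and~I).}
At each point it suffices to use whichever sample permits the smaller bandwidth.
The resulting formula (Theorem~\ref{thm:der}) gives their Theorems~9, 11 and~12,
including the threshold cases.
\end{itemize}
Both lower bounds rest on one lemma, which turns a choice of bandwidth at each
point into a lower bound on the integrated risk. The only external statistical
result we use is the Bretagnolle--Huber inequality.

Earlier work is reviewed in Section~\ref{sec:related}, and the model is fixed in
Section~\ref{sec:setup}. The rates are stated in Section~\ref{sec:rates}, proved
in Section~\ref{sec:proof}, and discussed in Section~\ref{sec:discussion}.
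Appendix~\ref{app:identity} records the identity link.

\section{Related Work}
\label{sec:related}

\textbf{Known links.}
The rates for integration and first-order differentiation are due to
\citet{xiang2026}. Several of our ingredients also appear in their experiments:
inverse-density weighting of the source, a Taylor correction near the origin,
dyadic shells, and a target correction at bandwidth $1\wedge(n/m)^{1/2}$ for
bounded designs. Our joint estimator uses a local version of that bandwidth.

\textbf{Covariate shift.}
Pointwise rates under a vanishing design density were studied by
\citet{gaiffas2004}. \citet{schmidt2022} describe local rates through a spread
function, which the bandwidth in Section~\ref{sec:proof-der} mimics.
\citet{zhou2025} treat the identity link by combining the spread function with
local polynomials, and apply Fano's inequality regime by regime.
\citet{zamolodtchikov2026} obtains related rates, up to logarithms, for other
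classes of designs.

\textbf{Regression with derivative data.}
\citet{hall2007} showed that derivative observations allow local averages to be
replaced by nonlocal ones, and our identity~\eqref{eq:parts} is an instance of
their idea. See \citet{dai2017} and \citet{dai2022} for ANOVA models. For the
target sample we use the interpolate-then-integrate estimator of
\citet{gasser1979}. The lower bounds follow the method of \citet{assouad1983}.

\section{Problem Setup and Notation}
\label{sec:setup}

The data are
\[
Y_i=f(X_i)+\epsilon_i,\quad X_i\sim h,\quad i\le n,
\qquad
Y_j^T=g(X_j^T)+\epsilon_j^T,\quad X_j^T\sim h_T,\quad j\le m,
\]
where $m$ is the $n_T$ of \citet{xiang2026}. All covariates and noises are
independent. The noises are centered Gaussian with fixed positive variances
$\sigma_S^2$ and $\sigma_T^2$. For a fixed $a\ge1$, the densities on $(0,1]$
satisfy
\begin{equation}\label{eq:design}
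c_hx^{a-1}\le h(x)\le C_hx^{a-1},\qquad c_h\le h_T(x)\le C_h ,
\qquad 0<c_h\le C_h<\infty.
\end{equation}
The bounded-ratio setting is $a=1$. A Beta$(a,1)$ source with a uniform target
is another special case.

Put $r_\beta=\lceil\beta\rceil-1$. We assume $f\in\mcH(\beta,\kappa)$, meaning
that $|f^{(j)}|\le\kappa$ on $[0,1]$ for $0\le j\le r_\beta$ and
$|f^{(r_\beta)}(x)-f^{(r_\beta)}(y)|\le\kappa|x-y|^{\beta-r_\beta}$. The link is
\[
g=f^{(\nu)},\qquad \nu\in\{-1,0,1,\dots\},\qquad \beta>\max(\nu,0),
\]
where $f^{(-1)}(x)=\int_0^xf$. Thus $g\in\mcH(s,\kappa)$ with $s=\beta-\nu$. The
minimax risk and the Synergistic Advantage Ratio are
\[
R=R(n,m)=\inf_{\hat g}\sup_{f\in\mcH(\beta,\kappa)}\mbE_f\int_0^1(\hat g-g)^2h_T,
\qquad
\mathrm{SAR}=\frac{\min\{R(n,0),R(0,m)\}}{R(n,m)} .
\]
The SLP means $\mathrm{SAR}\to\infty$. By~\eqref{eq:design} we may drop the
weight $h_T$ from the loss.

We write $A\preceq B$ if $A\le CB$, with $C$ depending only on the fixed
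parameters above, and $A\asymp B$ if also $B\preceq A$. Unless stated otherwise,
$n,m\ge1$ are arbitrary. Throughout,
\[
q(x)=nx^{a-1},\qquad \tau=m^{-\frac1{2s+1}},\qquad \delta=n^{-\frac1{2\beta+a}},
\qquad z=n\tau^{2\beta+1}.
\]
Here $q$ is the order of the source intensity, $\tau$ is the target bandwidth,
and $\delta$ is the source bandwidth at the origin. The target sizes at which
$\tau=\delta$ and $z=1$ are, respectively,
\[
m_0=n^{\frac{2s+1}{2\beta+a}},\qquad m_1=n^{\frac{2s+1}{2\beta+1}} .
\]

The rates are expressed through the integral
\[
\Phi_p(y)=\int_0^1\min\{1,(yx^{a-1})^{-p}\}\,dx,\qquad p,y>0 .
\]
It equals $1$ for $y\le1$. For $y\ge1$,
\begin{equation}\label{eq:Phi}
\Phi_p(y)\asymp
\begin{cases}
y^{-p},& a<1+1/p,\\
y^{-p}(1+\log y),& a=1+1/p,\\
y^{-1/(a-1)},& a>1+1/p.
\end{cases}
\end{equation}
This is immediate for $a=1$. For $a>1$ it follows from
$\Phi_p(y)=x_0+y^{-p}\int_{x_0}^1x^{-p(a-1)}dx$, where $x_0=y^{-1/(a-1)}$.

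\section{Minimax Rates for Integration and Differentiation}
\label{sec:rates}

In the corollaries below, neighbouring expressions have the same order at their
common endpoint. The inequalities defining the ranges of $m$ may therefore be
read up to constants.

\subsection{Results II and III: Integral Link}

\subsubsection{Setting}

Let $\nu=-1$, so that $s=\beta+1$ and $\tau^{2s}z^{-1/2}=(nm)^{-1/2}$. Define
\[
S=\frac1n\int_0^1(x+\delta)^{1-a}dx,
\qquad
V=\begin{cases}
n^{-1}\log(en),& a=3\text{ and }m<n,\\
\tau^{2s}\,\Phi_{1/2}(z),&\text{otherwise}.
\end{cases}
\]
Direct integration gives
\begin{equation}\label{eq:S}
S\asymp
\begin{cases}
n^{-1},&1\le a<2,\\
n^{-1}\log(en),&a=2,\\
n^{-\frac{2\beta+2}{2\beta+a}},&a>2.
\end{cases}
\end{equation}

\subsubsection{Main result}

\begin{theorem}[Integral link]\label{thm:int}
For every $a\ge1$ and $\beta>0$,
\[
R(n,m)\asymp
\begin{cases}
S,& m\le 1/S,\\
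m^{-1}+V,& m>1/S.
\end{cases}
\]
Moreover, $R(n,0)\asymp S$ and $R(0,m)\asymp\tau^{2s}$.
\end{theorem}

\begin{corollary}[Phase diagram for the integral link]\label{cor:int}
We have $R\asymp S$ for $m\le1/S$, and
$R\asymp m^{-(2\beta+2)/(2\beta+3)}$ for $m\ge m_1=n^{(2\beta+3)/(2\beta+1)}$.
For $1/S<m<m_1$ the rate is as follows, where
$z=nm^{-(2\beta+1)/(2\beta+3)}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Shape & Target size & Order of $R$\\
\midrule
$1\le a<2$ & whole range & $(nm)^{-1/2}$\\
\midrule
$2\le a<3$ & $m\le n$ & $m^{-1}$\\
 & $m\ge n$ & $(nm)^{-1/2}$\\
\midrule
$a=3$ & $m\le n/\log(en)$ & $m^{-1}$\\
 & $n/\log(en)\le m\le n$ & $n^{-1}\log(en)$\\
 & $m\ge n$ & $(nm)^{-1/2}(1+\log z)$\\
\midrule
$a>3$ & $m\le n^{(2\beta+3)/(2\beta+a)}$ & $m^{-1}$\\
 & $m\ge n^{(2\beta+3)/(2\beta+a)}$ & $z^{-1/(a-1)}m^{-(2\beta+2)/(2\beta+3)}$\\
\bottomrule
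\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Since $1/S\preceq n$, we have $1/S<m_1$ for all but finitely many $n$, and the
exceptions affect only constants. If $m\ge m_1$, then $z\le1$ and
$V=\tau^{2s}\ge m^{-1}$. If $m<m_1$, apply~\eqref{eq:Phi} with $p=1/2$ and keep
the larger of $m^{-1}$ and $V$. For $a\le3$, use that $(nm)^{-1/2}\ge m^{-1}$
exactly when $m\ge n$. For $a>3$, the inequality
$\tau^{2s}z^{-1/(a-1)}\ge m^{-1}=\tau^{2s+1}$ is equivalent to
$n\tau^{2\beta+a}\le1$, that is, to $m\ge m_0$.
\end{proof}

The case $a=1$ is Result~II, and $a>1$ is Result~III.

\subsection{Result IV: Derivative Link}

\subsubsection{Setting}

Let $\nu\ge0$, and put
\[
b_0=\min(\tau,\delta),\qquad p=\frac{2s}{2\beta+1},\qquad a_c=1+\frac1p .
\]
Result~IV is the case $\nu=1$, where $s=\beta-1$ and
$a_c=2+\frac{3}{2(\beta-1)}$.

\subsubsection{Main result}

\begin{theorem}[Derivative links of any order]\label{thm:der}
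For every $a\ge1$, integer $\nu\ge0$ and $\beta>\nu$,
\[
R(n,m)\asymp b_0^{2s}\,\Phi_p\bigl(nb_0^{2\beta+1}\bigr).
\]
Moreover, $R(n,0)\asymp R(n,1)$ and $R(0,m)\asymp\tau^{2s}$.
\end{theorem}

\begin{corollary}[Phase diagram for derivative links]\label{cor:der}
If $a<a_c$, then $R\asymp\min\{n^{-p},m^{-2s/(2s+1)}\}$. Otherwise the order of
$R$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
 & $m\le m_0$ & $m_0\le m\le m_1$ & $m\ge m_1$\\
\midrule
$a=a_c$ & $n^{-p}\log(en)$ & $n^{-p}(1+\log z)$ & $m^{-2s/(2s+1)}$\\
$a>a_c$ & $n^{-(2s+1)/(2\beta+a)}$ & $z^{-1/(a-1)}m^{-2s/(2s+1)}$ & $m^{-2s/(2s+1)}$\\
\bottomrule
\end{tabular}
\end{center}
At $a=a_c$ we have $m_0=n^p$.
\end{corollary}

\begin{proof}
For $m\le m_0$ we have $b_0=\delta$, and the argument of $\Phi_p$ is
$\delta^{1-a}\ge1$. For $m\ge m_0$ we have $b_0=\tau$, and the argument is $z$.
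Apply~\eqref{eq:Phi}, noting that $b_0^{2s}(nb_0^{2\beta+1})^{-p}=n^{-p}$.
\end{proof}

\begin{remark}[SAR and the asymmetry under a bounded ratio]
Both theorems include the single-sample risks, so the SAR follows by division.
For example, let $a=1$. The integral link has
$\mathrm{SAR}\asymp\min\{m/n,z\}^{1/2}$ for $n\le m\le m_1$ and
$\mathrm{SAR}\asymp1$ elsewhere. The derivative link has $\mathrm{SAR}\asymp1$
for all sample sizes.
\end{remark}

\begin{remark}[What the upper bounds require]
The estimators depend on $h$, $a$ and $\beta$, but not on $h_T$, $\kappa$ or the
noise variances. Their analysis needs only independent observations whose noises
are conditionally centered with bounded conditional second moments. No
smoothness of either density is used.
\end{remark}

\section{Unified Proof of the Rates}
\label{sec:proof}

\subsection{Estimators}

Let $j(t)$ be the index of the target covariate nearest to $t$, taking the
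smallest index in a tie. For a bounded weight $w$ on $[0,1]$, estimate
$\int wf$ and $\int wg$ by
\[
L_S(w)=\frac1n\sum_{i=1}^n\frac{w(X_i)}{h(X_i)}\,Y_i,
\qquad
L_T(w)=\int_0^1w(t)\,Y^T_{j(t)}\,dt .
\]

\begin{lemma}[Linear functionals]\label{lem:lin}
With $\gamma=\min(s,1)$,
\[
\mbE\Bigl(L_S(w)-\int wf\Bigr)^2\preceq\int\frac{w^2}{q},
\qquad
\mbE\Bigl(L_T(w)-\int wg\Bigr)^2\preceq\frac{\|w\|_2^2}{m}+\frac{\|w\|_1^2}{m^{2\gamma}} .
\]
\end{lemma}

\begin{proof}
The first bound holds because $L_S(w)$ is an unbiased sample mean and
$\mbE(Y_i^2\mid X_i)\preceq1$.

For the second, let $D(t)=|X^T_{j(t)}-t|$. For $u\le1$ the set
$(t-u,t+u)\cap[0,1]$ has length at least $u$. Hence
$\mbP(D(t)\ge u)\le e^{-c_hmu}$ for all $u\ge0$, and
$\mbE D(t)^{2\gamma}\preceq m^{-2\gamma}$. The error is
\[
\int w(t)\{g(X^T_{j(t)})-g(t)\}\,dt+\int w(t)\,\epsilon^T_{j(t)}\,dt .
\]
The first term is at most $\kappa\int|w|D^\gamma$ in absolute value. By
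Cauchy--Schwarz, its second moment is $\preceq\|w\|_1^2m^{-2\gamma}$. If
$j(t)=j(t')$, then $D(t)$ or $D(t')$ is at least $|t-t'|/2$. Conditioning on the
design, the second moment of the second term is therefore
\[
\preceq\iint|w(t)w(t')|\,\mbP\bigl(j(t)=j(t')\bigr)\,dt\,dt'
\le\iint\{w(t)^2+w(t')^2\}\,e^{-c_hm|t-t'|/2}\,dt\,dt'
\preceq\frac{\|w\|_2^2}{m}.\qedhere
\]
\end{proof}

All our local windows point toward the middle of $[0,1]$. Given $x,b\in(0,1]$,
set $\eta=b/8$ if $x\le1/2$ and $\eta=-b/8$ otherwise. Then
\begin{equation}\label{eq:window}
x+\eta u\in[x/2,1]\quad(0\le u\le2),
\qquad
x+\eta u\ge(x+b)/8\quad(1\le u\le2).
\end{equation}

\begin{lemma}[Single-sample estimators]\label{lem:ker}
Let $x\in(0,1]$ and $b_S(x)=\min\{\delta,q(x)^{-1/(2\beta+1)}\}$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For each integer $0\le k<\beta$, the source sample estimates $f^{(k)}(x)$
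with mean squared error $\preceq b_S(x)^{2(\beta-k)}$.
\item The target sample estimates $g(x)$ with mean squared error
$\preceq\tau^{2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monomials are linearly independent on $[1,2]$. So there is a polynomial
$K$ with $\int_1^2K(u)u^jdu=k!\,\ind\{j=k\}$ for $0\le j\le r_\beta$. Extend $K$
by zero outside $[1,2]$, and put $w(t)=\eta^{-k}|\eta|^{-1}K((t-x)/\eta)$. By
Taylor's formula,
\[
\int wf=\eta^{-k}\int_1^2K(u)f(x+\eta u)\,du=f^{(k)}(x)+O(b^{\beta-k}).
\]
By Lemma~\ref{lem:lin} and~\eqref{eq:window}, the mean squared error of $L_S(w)$
is
\[
\preceq b^{2(\beta-k)}\Bigl\{1+\frac1{n(x+b)^{a-1}b^{2\beta+1}}\Bigr\}.
\]
The last denominator is at least $1$ both for $b=\delta$ and for
$b=q(x)^{-1/(2\beta+1)}$. Take $b=b_S(x)$.

(b) Use the same construction with $s$ in place of $\beta$, $k=0$ and $b=\tau$.
The mean squared error of $L_T(w)$ is
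$\preceq\tau^{2s}+(m\tau)^{-1}+m^{-2\gamma}\le3\tau^{2s}$, since
$\gamma\ge s/(2s+1)$.
\end{proof}

We may choose among estimators separately at each $x$, according to their
deterministic error bounds. The minimax risk is thus at most a constant times
the integral of the smallest available bound.

\subsection{Lower bounds}

We check smoothness with the following observation. If $0<b\le1$, then
\begin{equation}\label{eq:holder}
|\phi^{(j)}|\le Cb^{\beta-j}\ \text{ for }0\le j\le r_\beta+1
\quad\Longrightarrow\quad\phi\in\mcH(\beta,2C).
\end{equation}
Indeed, with $\alpha=\beta-r_\beta$, the increment of $\phi^{(r_\beta)}$ over a
distance $d$ is at most $2Cb^\alpha\min(1,d/b)\le2Cd^\alpha$.

\begin{lemma}[Assouad's bound]\label{lem:assouad}
Let $C$ be a constant. Suppose that every signed sum
$\pm f_1\pm\dots\pm f_N$ lies in $\mcH(\beta,C)$, that the functions
$g_j=f_j^{(\nu)}$ vanish outside disjoint sets $B_j$, and that
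$\int qf_j^2+m\int g_j^2\le C$ for each $j$. Then
$R\succeq\sum_j\|g_j\|_2^2$.
\end{lemma}

\begin{proof}
After multiplying all $f_j$ by a constant, the signed sums lie in
$\mcH(\beta,\kappa)$. Let $P_+$ and $P_-$ be the laws of the data under two sign
vectors that differ only in the $j$th entry. Then
\[
\mathrm{KL}(P_+,P_-)=\frac{2n}{\sigma_S^2}\int hf_j^2+\frac{2m}{\sigma_T^2}\int h_Tg_j^2\preceq1 .
\]
The Bretagnolle--Huber inequality \citep[Lemma~2.6]{tsybakov2009} states that
$\int\min(dP_+,dP_-)\ge\frac12e^{-\mathrm{KL}(P_+,P_-)}$. Since
$(y-u)^2+(y+u)^2\ge2u^2$, every estimator satisfies
\[
\mbE_+\int_{B_j}(\hat g-g_j)^2+\mbE_-\int_{B_j}(\hat g+g_j)^2
\ge2\|g_j\|_2^2\int\min(dP_+,dP_-)\succeq\|g_j\|_2^2 .
\]
Average over the remaining signs and sum over $j$.
\end{proof}

A bump in $g$ of unit height and width $b\le x$, placed near $x$, carries
information of order
\[
I(x,b)=mb+q(x)\,b^{2\nu+1}.
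\]
Smoothness limits its height to order $b^s$. The next lemma adds up the
resulting local errors.

\begin{lemma}[Lower bound from a bandwidth]\label{lem:bump}
Uniformly over measurable functions $b:(0,1]\to(0,\infty)$,
\[
R\succeq\int_{\{x:\,b(x)\le x\}}\min\Bigl\{b(x)^{2s},\frac1{I(x,b(x))}\Bigr\}\,dx .
\]
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the integrand, set to zero where $b(x)>x$. Consider any finite
collection of dyadic shells $(L/2,L]$, $L\in\{1,\frac12,\frac14,\dots\}$, on each
of which $\ell$ has positive integral. In each shell choose a point $x_L$ at
which $\ell$ is at least its average over the shell. Put $b_L=b(x_L)\le L$ and
$\lambda_L=\ell(x_L)^{1/2}$.

The shell contains $\lfloor L/b_L\rfloor\ge L/(2b_L)$ disjoint intervals
$B=(y,y+b_L/2)$. Fix a nonzero smooth function $\psi$ with compact support in
$(0,1/2)$. For each such interval, set
\[
f_B(t)=\lambda_Lb_L^{\nu}\,\psi'\Bigl(\frac{t-y}{b_L}\Bigr),
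\qquad\text{so that}\qquad
g_B(t)=\lambda_L\,\psi^{(\nu+1)}\Bigl(\frac{t-y}{b_L}\Bigr).
\]
Both functions vanish outside $B$, also when $\nu=-1$.

Since $\lambda_L\le b_L^s$, \eqref{eq:holder} puts every $f_B$ in one class
$\mcH(\beta,C)$. Any two points meet at most two of the intervals, so all signed
sums lie in $\mcH(\beta,2C)$. Since $q\asymp q(x_L)$ on the shell,
\[
\int qf_B^2+m\int g_B^2\preceq\lambda_L^2\,I(x_L,b_L)\le1 .
\]
Finally $\|g_B\|_2^2\asymp\lambda_L^2b_L$. Lemma~\ref{lem:assouad} gives
$R\succeq\sum_LL\lambda_L^2\ge\sum_L\int_{L/2}^L\ell$. The constant does not
depend on the collection of shells, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:der}}
\label{sec:proof-der}

Let $t(x)=\min\{\tau,b_S(x)\}=\min\{b_0,q(x)^{-1/(2\beta+1)}\}$. At each $x$, use
the better of the two estimators of Lemma~\ref{lem:ker}, with $k=\nu$. This gives
\[
R\preceq\int_0^1t(x)^{2s}dx=b_0^{2s}\,\Phi_p\bigl(nb_0^{2\beta+1}\bigr).
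\]
For the lower bound, take $b(x)=\min\{x,t(x)\}$ in Lemma~\ref{lem:bump}. Since
\[
b^{2s}I(x,b)=mb^{2s+1}+q(x)b^{2\beta+1}\le2\qquad\text{for }b\le t(x),
\]
we obtain $R\succeq\int_0^1b(x)^{2s}dx$. On $[b_0,1]$ we have $b(x)=t(x)$. On
$(0,b_0]$ we have $q(x)b_0^{2\beta+1}\le nb_0^{2\beta+a}\le1$, so $t(x)=b_0$ and
$b(x)=x$. Hence $\int b^{2s}\ge(2s+1)^{-1}\int t^{2s}$, and the two bounds match.

For $m=1$ we have $t=b_S$, so the source alone attains the rate. For $n=1$ we
have $t=\tau$, so the target alone attains it. Since $R(n,0)\ge R(n,1)$ and
$R(0,m)\ge R(1,m)$, the single-sample statements follow. \qed

\subsection{Proof of Theorem~\ref{thm:int}}

We prove four inequalities:
\begin{equation}\label{eq:four}
R\preceq S,\qquad R\preceq m^{-1}+V,\qquad
R\succeq\min(S,m^{-1}),\qquad V\preceq R+m^{-1}.
\end{equation}
For $m\le1/S$, the first and third give $R\asymp S$. For $m>1/S$, the last three
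give $R\asymp m^{-1}+V$. We will use
\begin{equation}\label{eq:Ssplit}
S\asymp\frac{\delta^{2-a}}{n}+\int_\delta^1\frac{dt}{q(t)}
=\delta^{2\beta+2}+\int_\delta^1\frac{dt}{q(t)},
\end{equation}
which follows by splitting the integral defining $S$ at $\delta$.

\paragraph{Step 1: $R\preceq S$.}
Let $\hat f$ be the estimator of Lemma~\ref{lem:ker}(a) with $k=0$. Its mean
squared error is $\preceq\delta^{2\beta}$ at every point. Put
\[
\hat g(x)=\int_0^{\min(x,\delta)}\hat f(t)\,dt+L_S\bigl(\ind_{(\delta,x]}\bigr).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:lin}, the mean squared error of
$\hat g(x)$ is $\preceq\delta^{2\beta+2}+\int_\delta^1dt/q(t)\asymp S$. This
estimator uses only the source sample.

\paragraph{Step 2: $R\preceq m^{-1}+V$.}
Fix $x,b\in(0,1]$ and take $\eta$ as in~\eqref{eq:window}. Since $g'=f$,
integration by parts gives
\begin{equation}\label{eq:parts}
g(x)=\int_0^1g(x+\eta u)\,du-\eta\int_0^1(1-u)f(x+\eta u)\,du .
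\end{equation}
Let $J$ be the interval between $x$ and $x+\eta$. The right side has the form
$\int w_Tg-\int w_Sf$, with $w_T=\ind_J/|\eta|$ and $|w_S|\le\ind_J$. Apply
Lemma~\ref{lem:lin}, in which now $\gamma=1$. The estimator $L_T(w_T)-L_S(w_S)$
has mean squared error
\begin{equation}\label{eq:joint}
\preceq\frac1{mb}+\int_J\frac{dt}{q(t)} .
\end{equation}
As $J\subset[x/2,1]$, the integral is $\preceq b/q(x)$. The choice
$b=\min\{1,(q(x)/m)^{1/2}\}$ therefore gives the bound $m^{-1}+(mq(x))^{-1/2}$.
Using Lemma~\ref{lem:ker}(b) wherever it is better, we find
\begin{equation}\label{eq:V}
R\preceq\frac1m+\int_0^1\min\{\tau^{2s},(mq(x))^{-1/2}\}\,dx
=\frac1m+\tau^{2s}\,\Phi_{1/2}(z).
\end{equation}
This is the claim unless $a=3$ and $m<n$. In that case take $b=1$. The integral
in~\eqref{eq:joint} is at most $\int_{x/2}^1dt/(nt^2)\le2/(nx)$. Since
$\tau^{2s}\le1$, we get
$R\preceq m^{-1}+\int_0^1\min\{1,(nx)^{-1}\}\,dx=m^{-1}+n^{-1}\log(en)$.

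\paragraph{Step 3: $R\succeq\min(S,m^{-1})$.}
Let $\varphi(t)=(t+\delta)^{1-a}$, so that $\int_0^1\varphi=nS$. Put
\[
\rho=\min(S,m^{-1})^{1/2},\qquad f_1=\frac{\rho}{nS}\,\varphi,\qquad
g_1(x)=\int_0^xf_1 .
\]
Since $\varphi$ is positive and nonincreasing, $\rho x\le g_1(x)\le\rho$. Hence
$\|g_1\|_2^2\asymp\rho^2$ and $m\int g_1^2\le1$. Since $q\varphi\le n$, we also
have $\int qf_1^2\le\rho^2/S\le1$.

By~\eqref{eq:Ssplit}, $\rho/(nS)\le1/(n\sqrt S)\preceq\delta^{\beta+a-1}$.
Together with $|\varphi^{(j)}|\preceq\delta^{1-a-j}$, this gives
$|f_1^{(j)}|\preceq\delta^{\beta-j}$ for $j\le r_\beta+1$. So
\eqref{eq:holder} applies, and Lemma~\ref{lem:assouad} with $N=1$ yields
$R\succeq\rho^2$.

\paragraph{Step 4: $V\preceq R+m^{-1}$.}
Suppose first that $a\ne3$ or $m\ge n$. Take
$b(x)=\max\{\tau,(q(x)/m)^{1/2}\}$. The integrand in~\eqref{eq:V} equals
$1/(mb(x))$, so $V=\int_0^1dx/(mb(x))$. For this bandwidth,
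$I(x,b)=mb+q(x)/b\le2mb$ and $b^{2s}\ge1/(mb)$. Lemma~\ref{lem:bump} gives
\[
R\succeq\int_{\{b(x)\le x\}}\frac{dx}{mb(x)} .
\]
It remains to bound the integral over $\{b(x)>x\}$. On that set, either $x<\tau$
or
\[
u(x):=\frac{(q(x)/m)^{1/2}}{x}=\Bigl(\frac nm\Bigr)^{1/2}x^{(a-3)/2}>1 .
\]
The set $\{x<\tau\}$ contributes at most $\tau/(m\tau)=m^{-1}$. The set $\{u>1\}$
is empty if $a=3$ and $m\ge n$. If $a\ne3$, changing variables from $x$ to $u$
shows that it contributes at most
\[
\int_{\{u>1\}}\frac{dx}{m\,x\,u(x)}\le\frac{2}{m|a-3|}\int_1^\infty\frac{du}{u^2}
=\frac{2}{m|a-3|}.
\]

Finally, let $a=3$ and $m<n$, and take $b(x)=x$. Then
$I(x,x)=(m+n)x\le2nx$, and $x^{2s}\ge1/(mx)\ge1/(nx)$ for $x\ge\tau$.
Lemma~\ref{lem:bump} gives $R\succeq\int_\tau^1dx/(nx)\asymp n^{-1}\log m$.
Since $\log(en/m)\le n/m$,
\[
V=\frac{\log m}{n}+\frac{\log(en/m)}{n}\preceq R+\frac1m .
\]
This proves~\eqref{eq:four}.

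\paragraph{Single-sample risks.}
Step~1 gives $R(n,0)\preceq S$. Conversely, $S\le\delta^{1-a}/n\le1$, so Step~3
gives $R(n,0)\ge R(n,1)\succeq S$. Lemma~\ref{lem:ker}(b) gives
$R(0,m)\preceq\tau^{2s}$. Conversely, for $n=1$ we have $S\asymp1$ and
$V=\tau^{2s}$, so $R(0,m)\ge R(1,m)\succeq\tau^{2s}$. \qed

\section{Discussion and Conclusion}
\label{sec:discussion}

The thresholds in $a$ have a common origin. Away from the origin, the part of
the local risk that depends on the source intensity is proportional to
$q(x)^{-p}$, and this function stops being integrable at $a=1+1/p$.
Table~\ref{tab:summary} lists the three values. The integral link has one more
cut, at $a=2$, where $\int_0^1dt/q(t)$ begins to diverge.

\begin{table}[ht]
\centering
\caption{The exponent of the local risk determines the threshold.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
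Link & Local risk & Exponent $p$ & Threshold $1+1/p$\\
\midrule
Integral & $(mq)^{-1/2}$ & $1/2$ & $3$\\
Identity & $q^{-p}$ & $2\beta/(2\beta+1)$ & $2+1/(2\beta)$\\
Derivative & $q^{-p}$ & $2(\beta-1)/(2\beta+1)$ & $2+3/\{2(\beta-1)\}$\\
\bottomrule
\end{tabular}
\end{table}

The asymmetry between the links can be seen in $I(x,b)$. For $\nu\ge0$ both
terms increase with $b$, and one sample suffices at each point. For $\nu=-1$ the
source term decreases with $b$. The sum $mb+q/b$ then has minimum
$2(mq)^{1/2}$, which involves both samples even when the designs coincide.

\paragraph{Limitations.}
As in \citet{xiang2026}, the source density and $(a,\beta)$ are known, the
covariate is one-dimensional, and the risks are determined only up to constants.
We do not treat repeated integration.

\appendix

\section{The Identity Link}
\label{app:identity}

For $\nu=0$ we have $s=\beta$, $z=n/m$, $m_1=n$ and $a_c=2+1/(2\beta)$.
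Corollary~\ref{cor:der} is then Result~I for $a\ge1$. At $a=a_c$ it gives the
logarithmic factor stated by \citet{xiang2026}. That factor is absent from the
rate stated by \citet{zhou2025}, and our lower bound shows that it is needed.

Result~I also allows a Beta$(a,1)$ source with $0<a<1$. There $h$ is bounded
below, which is all that the upper bound for $a=1$ uses. Also $h\asymp1$ on
$(1/2,1]$. So the proof of Lemma~\ref{lem:bump} applies on this single shell,
with $q=n$ and $b=\frac12(n+m)^{-1/(2\beta+1)}$. The two bounds give
$R\asymp(n+m)^{-2\beta/(2\beta+1)}$.

\end{document}
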